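\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\sem}[1]{\llbracket#1\rrbracket}
\newcommand{\angl}[1]{\langle#1\rangle}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\code}{\mathsf{code}}
\newcommand{\ACK}{\textsc{Ackermann}}

\begin{document}
\pagestyle{plain}
\title{Equivalence of Macro Tree Transducers Is Ackermann-Hard,
and Decidable for One Threaded Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In 2019, Seidl, Palenta and Maneth showed that equivalence of total
separated basic macro tree transducers is decidable in polynomial time.
We study transducers which nest their calls and copy their parameter.
We prove that their equivalence problem is not primitive recursive, already
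for total transducers with a single parameter.
We then prove that equivalence is decidable if this parameter is threaded
through the calls. The class contains all deterministic top-down
tree-to-string transducers and has outputs of doubly exponential size.
On monadic inputs its equivalence problem is Ackermann-complete.
The decision procedure encodes trees and contexts by integer matrices.
We also show that no such encoding exists for arbitrary one-parameter
contexts. Decidability for unrestricted transducers remains open.
\end{abstract}

\section{Introduction}

Macro tree transducers (MTTs) are first-order functional programs which
recurse over an input tree and accumulate output trees in
parameters~\cite{CF82,EV85}. They subsume attribute systems over uninterpreted
output symbols. Whether equivalence of deterministic MTTs is decidable has
been asked since the early 1980s~\cite{Eng80,Man15}.

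Positive answers are known for top-down tree transducers~\cite{Esik81,EMS09},
for MTTs of linear size increase~\cite{EM03,EM06}, for top-down tree-to-string
transducers~\cite{SMK18}, and for separated basic MTTs~\cite{CF82}. For total
transducers in the last class, Seidl, Palenta and Maneth gave a polynomial time
algorithm~\cite{SPM19}. In all these classes the output has at most exponential
size, whereas an MTT which combines nested calls with copying of parameters can
produce outputs of doubly exponential size. Little is known about hardness. The
best published lower bound that we are aware of is EXPTIME-hardness, inherited
from partial top-down transducers~\cite{Man15}.

Figure~\ref{fig:ex} shows two transducers which nest and copy. The state $q$
doubles the height of its output with every input symbol. On the input
$\sigma^n(e)$ both transducers produce the full binary tree of height $2^n$.
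Both have a single parameter $y$, which occurs in every right-hand side and is
handed to every call. We call such a parameter \emph{threaded}. The general
definition in Section~\ref{s:def} also admits arbitrary parameter-free subtrees
at designated positions of the output symbols.

\begin{figure}[htb]
\[
\begin{array}{lcl@{\qquad}lcl}
A&=&q(x_1,a) & A'&=&f(r(x_1,a),r(x_1,a))\\
q(\sigma(x_1),y)&\to&q(x_1,q(x_1,y)) &
r(\sigma(x_1),y)&\to&f(r(x_1,r(x_1,y)),r(x_1,r(x_1,y)))\\
q(e,y)&\to&f(y,y) & r(e,y)&\to&y
\end{array}
\]
\caption{Axioms and rules of two equivalent transducers.}\label{fig:ex}
\end{figure}

We obtain three results.
\begin{enumerate}
\item Equivalence of total deterministic MTTs is \ACK-hard
(Theorem~\ref{t:hard}). One threaded parameter suffices. Without parameters the
problem is in polynomial time~\cite{EMS09}, so the first parameter already rules
out every primitive recursive algorithm.
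\item Equivalence of threaded MTTs is decidable, and on monadic inputs it is
\ACK-complete (Theorem~\ref{t:dec}). The class strictly extends the tree-to-string
transducers of~\cite{SMK18}.
\item There is no injective encoding of trees by tuples of field elements under
which all one-parameter contexts act by polynomials of bounded degree
(Theorem~\ref{t:limit}). Hence the method of~\cite{SMK18,BPS18}, which encodes
values and then applies Hilbert's basis theorem, does not extend to all MTTs,
even with one parameter.
\end{enumerate}
We do not settle decidability for unrestricted MTTs.

The lower bound rests on an equation between two trees which holds exactly if two
given numbers are equal \emph{or} two given trees are equal. Its two sides can
serve as the given trees of the next such equation. A transducer can therefore
check an unbounded number of disequalities, which is enough to run a counter
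system with resets.

The decision procedure works in two steps. First, a tree is encoded by a product
of matrices, with one factor for each node on a distinguished path. A factor
records the siblings of the path \emph{relative} to the subtree on the path, as
quotients of matrices. A common argument cancels in these quotients, however
often it was copied. Substitution thus becomes matrix multiplication. Second, the
transducers are translated into a polynomial automaton, for which zeroness is
decidable.

\section{Threaded Macro Tree Transducers}\label{s:def}

For a ranked alphabet $\Delta$ and a set $Y$ of variables, $\T_\Delta(Y)$ denotes
the set of trees over $\Delta$ whose leaves may also be variables from $Y$. Trees
in $\T_\Delta=\T_\Delta(\emptyset)$ are \emph{ground}. For
$X\in\T_\Delta(y_1,\ldots,y_l)$, the tree $X[t_1,\ldots,t_l]$ results from
replacing every $y_j$ by $t_j$. An alphabet is \emph{monadic} if all its symbols
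have rank at most one.

A (total deterministic) \emph{macro tree transducer} $M$ consists of ranked input
and output alphabets $\Sigma$ and $\Delta$, a finite set of states, an axiom, and
rules. Each state has a fixed number $l\geq0$ of parameters. For each state $q$
and each $\sigma\in\Sigma$ of rank $k$ there is exactly one rule
\[
q(\sigma(x_1,\ldots,x_k),y_1,\ldots,y_l)\to T
\]
whose right-hand side is built according to the grammar
\[
T ::= y_j\mid f(T_1,\ldots,T_m)\mid q'(x_i,T_1,\ldots,T_n).
\]
Here $j\le l$, $i\le k$, $f\in\Delta$ has rank $m$, and the state $q'$ has $n$
parameters. The axiom $A$ is such a term over $x_1$ without parameters.

The value $\sem{q}(s)\in\T_\Delta(y_1,\ldots,y_l)$ on the input
$s=\sigma(s_1,\ldots,s_k)$ is $\sem{T}$, where $T$ is the right-hand side for $q$
and $\sigma$, and
\begin{align*}
\sem{y_j}&=y_j,\\
\sem{f(T_1,\ldots,T_m)}&=f(\sem{T_1},\ldots,\sem{T_m}),\\
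\sem{q'(x_i,T_1,\ldots,T_n)}&=\sem{q'}(s_i)[\sem{T_1},\ldots,\sem{T_n}].
\end{align*}
The output $\sem{M}(s)$ is the value of $A$ when $x_1$ stands for $s$. Two MTTs
over the same alphabets are \emph{equivalent} if their outputs agree on all
inputs. Partial transducers are treated in Section~\ref{s:app}.

Assume now that every state has at most one parameter, written $y$. A
\emph{threading} $J$ assigns to each $f\in\Delta$ of rank $m$ a set
$J(f)\subseteq\{1,\ldots,m\}$ of positions. A right-hand side is \emph{closed} if
$y$ does not occur in it. The \emph{open} right-hand sides are defined inductively:
\begin{itemize}
\item $y$ is open, and $q(x_i,T)$ is open if $T$ is open;
\item $f(T_1,\ldots,T_m)$ is open if at least one $T_i$ is open, $T_i$ is closed
for all $i\notin J(f)$, and $T_i$ is open or belongs to $\T_\Delta$ for all
$i\in J(f)$.
\end{itemize}
The MTT $M$ is \emph{$J$-threaded} if all right-hand sides of states with a
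parameter are open. The axiom and the rules of parameterless states are
unrestricted. In particular, they may contain nested calls with arbitrary ground
arguments.

If every $J(f)$ consists of all positions of $f$, we say \emph{fully threaded}.
This simply means that in each rule of a state with a parameter, $y$ occurs in the
right-hand side and inside every call.

\begin{example}\label{ex:threaded}
The transducers of Figure~\ref{fig:ex} are fully threaded. So is the transducer
for ternary numbers which is the running example of~\cite{SPM19}. For
$J(\mathsf{cons})=\{2\}$ and $J(f)=\{1,2\}$, the rule
\[
q(\sigma(x_1,x_2),y)\to q\bigl(x_1,\mathsf{cons}(q(x_2,p(x_1)),\,f(y,q(x_2,y)))\bigr)
\]
is admissible as well. It copies the parameter, nests calls, and stores a computed
ground tree in the first position of $\mathsf{cons}$.\qed
\end{example}

We use the complexity class \ACK\ of~\cite{Sch16}. It contains the problems
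decidable in time $\mathrm{Ack}(p(n))$ for some primitive recursive $p$. Hardness
refers to primitive recursive many-one reductions. The class is closed under
complement, and a problem that is hard for it has no primitive recursive algorithm.

\section{An Ackermannian Lower Bound}\label{s:hard}

A \emph{reset counter system} has finitely many locations, counters $1,\ldots,d$
with values in $\N$, and transitions $(k,\mathit{op},\ell)$ from a location $k$ to
a location $\ell$. The operation $\mathit{op}$ increments a counter, resets it to
zero, or decrements it. A decrement is possible only if the counter is positive.
A \emph{run} starts in a given location $\ell_0$ with all counters zero.

\begin{proposition}[\cite{Schn10}, see also~\cite{Sch16}]\label{p:reset}
It is \ACK-hard to decide whether a reset counter system has a run which ends in a
given location.
\end{proposition}

Let $f$ be binary. Define $c_0=y$ and $c_{p+1}=f(c_p,c_p)$. Thus $c_p$ is the full
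binary tree of height $p$ with $y$ at every leaf.

\begin{lemma}\label{l:or}
For ground trees $u,v$ and $p,n\in\N$ let
\[
u'=c_p[f(c_n[u],c_n[v])],\qquad v'=c_n[f(c_p[u],c_p[v])].
\]
Then $u'=v'$ if and only if $p=n$ or $u=v$.
\end{lemma}

\begin{proof}
In both trees, all nodes of depth at most $p+n$ are labeled $f$. Hence $u'=v'$ iff
their subtrees agree at each path $w\in\{1,2\}^{p+n+1}$. The subtree of $u'$ at $w$
is $u$ if $w_{p+1}=1$, and $v$ otherwise. The subtree of $v'$ at $w$ is $u$ if
$w_{n+1}=1$, and $v$ otherwise. These agree for all $w$ if $p=n$ or $u=v$. If
$p\neq n$, some $w$ has $w_{p+1}=1$ and $w_{n+1}=2$, and then $u'=v'$ forces
$u=v$.\qed
\end{proof}

\begin{theorem}\label{t:hard}
Equivalence of total deterministic MTTs is \ACK-hard. This holds already for fully
threaded MTTs over a fixed monadic input alphabet, whose outputs are built from one
binary symbol $f$ and one leaf $a$ and have height at most quadratic in the size of
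the input.
\end{theorem}

\begin{proof}
Fix a reset counter system and a target location $\ell_*$. At first we use one
unary input symbol for each transition, and a leaf $e$. The input
$\tau_m(\cdots\tau_1(e)\cdots)$ represents the sequence $\tau_1\cdots\tau_m$. We
write $x$ for $x_1$.

For each counter $i$ there are states $P_i$ and $N_i$ with one parameter. We let
$P_i(e,y)\to y$ and
\[
P_i(\tau(x),y)\to
\begin{cases}
f(P_i(x,y),P_i(x,y))&\text{if $\tau$ increments $i$,}\\
y&\text{if $\tau$ resets $i$,}\\
P_i(x,y)&\text{otherwise.}
\end{cases}
\]
The rules of $N_i$ are the same, with decrements in place of increments. Let
$p_i(s)$ and $n_i(s)$ count the increments and decrements of $i$ in $s$ after the
last reset of $i$ (or in all of $s$, if there is no reset). Then
$\sem{P_i}(s)=c_{p_i(s)}$ and $\sem{N_i}(s)=c_{n_i(s)}$.

For each location $\ell$ there are parameterless states $U_\ell$ and $V_\ell$. We
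let $V_{\ell_0}(e)\to f(a,a)$. For a transition $\tau$ from $k$ to $\ell$ which is
not a decrement, we let
\[
U_\ell(\tau(x))\to U_k(x),\qquad V_\ell(\tau(x))\to V_k(x).
\]
For a transition $\tau$ from $k$ to $\ell$ which decrements $i$, we let
\begin{align*}
U_\ell(\tau(x))&\to P_i\bigl(x,f(N_i(x,U_k(x)),\,N_i(x,V_k(x)))\bigr),\\
V_\ell(\tau(x))&\to N_i\bigl(x,f(P_i(x,U_k(x)),\,P_i(x,V_k(x)))\bigr).
\end{align*}
All remaining rules of these states have right-hand side $a$. We claim that
\begin{equation}\label{e:inv}
\sem{U_\ell}(s)\neq\sem{V_\ell}(s)\quad\text{iff}\quad
s\text{ represents a run ending in }\ell .
\end{equation}
For $s=e$ this holds by definition. Consider an input $\tau(s)$. If $\tau$ does not
lead to $\ell$, both sides of~\eqref{e:inv} are false. Otherwise let $k$ be the
source of $\tau$. If $\tau$ is not a decrement, the claim is the inductive
hypothesis for $k$ and $s$. Assume that $\tau$ decrements $i$. By Lemma~\ref{l:or}
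and the inductive hypothesis, the two values differ iff $s$ is a run ending in $k$
and $p_i(s)\neq n_i(s)$. After a run $s$, counter $i$ has the value
$p_i(s)-n_i(s)\geq 0$. The second condition therefore says that the decrement is
possible. This proves~\eqref{e:inv}.

Let $M$ and $M'$ have these rules and the axioms $U_{\ell_*}(x)$ and
$V_{\ell_*}(x)$. Both are total and fully threaded. By~\eqref{e:inv} they are
equivalent iff no run ends in $\ell_*$. Each decrement adds
$p_i(s)+n_i(s)+1\le|s|$ to the larger of the two heights, so the height is at most
quadratic.

It remains to fix the input alphabet. Number the transitions by $0,\ldots,r-1$ and
use unary symbols $0,1$ and the leaf $e$. Replace each state $q$ by states
$\angl{q,j}$ for $j<r$. On $0$, the state $\angl{q,j}$ calls
$\angl{q,j+1\bmod r}$ with the same parameter, if it has one. On $1$, it applies
the rule of $q$ for transition number $j$. On $e$, it applies the rule of $q$ for
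$e$. In these rules and in the axioms, each call of a state $q'$ becomes a call of
$\angl{q',0}$. The new transducers compute the old translations after a common
surjective decoding, which does not lengthen the input. Hence equivalence and the
stated properties are preserved, and Proposition~\ref{p:reset} applies.\qed
\end{proof}

\section{Encoding Trees and Contexts by Matrices}\label{s:enc}

Fix a threading $J$ and a finite set $\Sm\subseteq\T_\Delta$ that is closed under
taking subtrees. Trees in $\Sm$ are \emph{small}. All other trees of
$\T_\Delta(y)$, including those that contain $y$, are \emph{large}. A tree with a
large subtree is large.

The set $\C$ of \emph{threaded contexts} is the least set which contains $y$, and
which contains $f(t_1,\ldots,t_m)$ whenever
\begin{itemize}
\item $t_i\in\C$ for at least one $i$,
\item $t_i\in\T_\Delta$ for all $i\notin J(f)$, and
\item $t_i\in\C\cup\Sm$ for all $i\in J(f)$.
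\end{itemize}
Every member of $\C$ contains $y$. By induction on $X$, we have $X[X']\in\C$ for
all $X,X'\in\C$.

We need infinitely many free generators in $\mathrm{SL}_2(\Z)$ which depend
polynomially on their index. Let $\Id$ be the identity matrix, and for $n\in\N$ let
\[
L=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
R=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
\Lambda(n)=L^nR=\begin{pmatrix}n+1&n\\1&1\end{pmatrix}.
\]

\begin{lemma}\label{l:free}
The map $(n_1,\ldots,n_r)\mapsto\Lambda(n_1)\cdots\Lambda(n_r)$ on finite sequences
of natural numbers, including the empty one, is injective.
\end{lemma}

\begin{proof}
A product $G$ of factors $L$ and $R$ has two non-zero rows with non-negative
entries. In the componentwise order, the first row of $LG$ is strictly greater than
the second. For $RG$ it is strictly smaller, and the rows of $\Id$ are incomparable.
A product thus determines its first factor, and by cancellation all its factors.
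Finally, a word over $\{L,R\}$ has at most one factorization into words $L^nR$.\qed
\end{proof}

A \emph{label} is a tuple $(f,I,g_1,\ldots,g_m)$, where $f\in\Delta$ has rank $m$,
$I\subseteq J(f)$, and the $g_i$ are integer $2\times2$ matrices. We encode labels
by natural numbers. The polynomial $\pi(u,v)=(u+v)^2+u$ is injective on $\N^2$, and
$\zeta(z)=2z^2+z$ maps $\Z$ injectively into $\N$. Choose distinct numbers
$e_{f,I}\in\N$ for the finitely many pairs $(f,I)$. If $z_1,\ldots,z_{4m}$ are the
entries of $g_1,\ldots,g_m$, we set
\[
\code(f,I,g_1,\ldots,g_m)=
\pi\bigl(e_{f,I},\pi(\zeta(z_1),\pi(\zeta(z_2),\ldots\pi(\zeta(z_{4m}),0)\ldots))\bigr).
\]
This map is injective. For fixed $f$ and $I$ it is an integer polynomial in the
$z_j$.

We now define the encoding $h:\T_\Delta(y)\to\mathrm{SL}_2(\Z)$. Let $h(y)=\Id$. For
$t=f(t_1,\ldots,t_m)$ with $m\geq 0$, let $I(t)$ be the set of all $i\in J(f)$ such
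that $t_i$ is large. Let
\[
b(t)=\begin{cases}h(t_{\min I(t)})&\text{if }I(t)\neq\emptyset,\\
\Id&\text{otherwise,}\end{cases}
\qquad
g_i(t)=\begin{cases}h(t_i)\,b(t)^{-1}&\text{if }i\in I(t),\\
h(t_i)&\text{otherwise,}\end{cases}
\]
and
\begin{equation}\label{e:h}
h(t)=\Lambda\bigl(\code(f,I(t),g_1(t),\ldots,g_m(t))\bigr)\cdot b(t).
\end{equation}

\begin{example}
Let $J(f)=\{1,2\}$ and $G=\Lambda(\code(f,\{1,2\},\Id,\Id))$. For every large tree
$t$ we have $h(f(t,t))=G\,h(t)$. Hence $h(c_p)=G^p$, and
\[
h(f(c_p[t],c_n[t]))=\Lambda\bigl(\code(f,\{1,2\},\Id,G^{\,n-p})\bigr)\cdot G^p\cdot h(t).
\]
Although $t$ occurs $2^p+2^n$ times, it contributes only the last factor.\qed
\end{example}

\begin{lemma}\label{l:inj}
The map $h$ is injective.
\end{lemma}

\begin{proof}
By induction, every $h(t)$ and every $b(t)$ is a product of matrices $\Lambda(n)$.
For $h(t)$ this product is empty only if $t=y$. Assume $h(t)=h(t')$; we proceed by
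induction on $t$. If one of the two trees is $y$, then so is the other by
Lemma~\ref{l:free}. Otherwise Lemma~\ref{l:free} and~\eqref{e:h} show that the
first factors agree and that $b(t)=b(t')$. Since $\code$ is injective, $t$ and $t'$
have the same root symbol, $I(t)=I(t')$, and $g_i(t)=g_i(t')$ for all $i$. Hence
$h(t_i)=h(t'_i)$ for corresponding children $t_i$ and $t_i'$. By induction,
$t_i=t_i'$.\qed
\end{proof}

\begin{lemma}\label{l:mult}
If $X\in\C$ and $t\in\T_\Delta(y)$ is large, then $X[t]$ is large and
\[
h(X[t])=h(X)\cdot h(t).
\]
\end{lemma}

\begin{proof}
The tree $X[t]$ is large because it has the subtree $t$. We prove the equation by
induction on $X$. It is clear for $X=y$. Let $X=f(t_1,\ldots,t_m)$ and
$K=\{i\mid t_i\in\C\}$. By the definition of $\C$, the set $K$ is a non-empty subset
of $J(f)$, the children outside $K$ are ground, and those in $J(f)\setminus K$ are
small. For $i\in K$, both $t_i$ and $t_i[t]$ are large. Therefore
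$I(X)=I(X[t])=K$.

By the inductive hypothesis, $h(t_i[t])=h(t_i)h(t)$ for $i\in K$. In particular
$b(X[t])=b(X)h(t)$. For $i\in K$ it follows that
\[
g_i(X[t])=h(t_i)\,h(t)\,h(t)^{-1}\,b(X)^{-1}=g_i(X).
\]
For $i\notin K$ the child is unchanged, so again $g_i(X[t])=g_i(X)$. Thus $X$ and
$X[t]$ have the same first factor in~\eqref{e:h}, and the claim follows.\qed
\end{proof}

\section{Deciding Equivalence}\label{s:dec}

A \emph{polynomial automaton} over $\Sigma$ is a total deterministic bottom-up tree
automaton with finitely many control states and finitely many integer registers. At
a node labeled $\sigma$, the control states of the children and $\sigma$ select the
new control state and a tuple of integer polynomials. These compute the new register
values from those of the children. Each control state has an output polynomial,
which is evaluated at the root. The \emph{zeroness problem} asks whether the output
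is $0$ for every input tree.

\begin{proposition}\label{p:zero}
Zeroness of polynomial automata is decidable~\cite{SMK18,BPS18}. If $\Sigma$ is
monadic, it belongs to \ACK~\cite{BDSW17}.
\end{proposition}

The automata of~\cite{BDSW17} read words and have no control states. This makes no
difference here. Each leaf symbol can be treated separately. Control states can be
replaced by registers with values $0$ and $1$ which select the polynomial to apply.

Let $M$ and $M'$ be $J$-threaded, with disjoint sets of states. Let $\Sm$ consist of
all subtrees in $\T_\Delta$ of their right-hand sides. This set is finite and closed
under subtrees, and we use it in the definitions of Section~\ref{s:enc}.

\begin{lemma}\label{l:values}
For every input $s$ and every state $q$ of $M$ or $M'$ with a parameter,
$\sem{q}(s)\in\C$.
\end{lemma}

\begin{proof}
We use induction on $s$ and, for fixed $s$, show $\sem{T}\in\C$ by induction on the
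open subterms $T$ of the right-hand side. The case $T=y$ is trivial. For
$T=q'(x_i,T')$ we use that $\C$ is closed under substitution. For
$T=f(T_1,\ldots,T_m)$, closed children have ground values, and closed children at
positions in $J(f)$ belong to $\Sm$. So the conditions defining $\C$ are met.\qed
\end{proof}

The \emph{type} of a tree $t$ is $t$ itself if $t$ is small, and the symbol $\top$
if $t$ is large. There are finitely many types. The \emph{summary} of an input $s$
lists the type and the matrix $h(t)$ of each of the following trees $t$:
\begin{itemize}
\item $\sem{p}(s)$, for each parameterless state $p$ of $M$ or $M'$;
\item $\sem{q}(s)[v]$, for each other state $q$ of $M$ or $M'$ and each
$v\in\Sm\cup\{y\}$.
\end{itemize}
The entries for $v\in\Sm$ cover the arguments to which Lemma~\ref{l:mult} does not
apply.

\begin{lemma}\label{l:step}
Let $T$ be a subterm of a right-hand side or axiom over $x_1,\ldots,x_k$, evaluated
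on inputs $s_1,\ldots,s_k$, and let $v\in\Sm\cup\{y\}$. From $T$, $v$ and the types
in the summaries of $s_1,\ldots,s_k$ one can compute, in primitive recursive time,
\begin{itemize}
\item the type of $\sem{T}[v]$, and
\item integer polynomials which express the entries of $h(\sem{T}[v])$ in terms of
the matrix entries in these summaries.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $T$. If $T=y$, the tree is $v$, whose type and matrix are
constants. If $T=p(x_i)$, both are listed in the summary of $s_i$.

Let $T=f(T_1,\ldots,T_m)$ and $t=\sem{T}[v]$. If some child of $t$ is large, then so
is $t$. Otherwise the types of the children determine $t$, and hence its type. They
also determine $I(t)$. The inverse of a matrix of determinant one is its adjugate,
whose entries are linear in those of the matrix. So~\eqref{e:h} expresses $h(t)$ by
integer polynomials in the entries of the matrices of the children.

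Let $T=q(x_i,T')$. Then $\sem{T}[v]=X[t]$ for $X=\sem{q}(s_i)$ and
$t=\sem{T'}[v]$. The type of $t$ is known by induction. If $t$ is small, we know $t$
itself, and the type and matrix of $X[t]$ are listed in the summary of $s_i$. If $t$
is large, then by Lemmas~\ref{l:values} and~\ref{l:mult} the tree $X[t]$ has type
$\top$ and matrix $h(X)h(t)$. The matrix $h(X)=h(X[y])$ is listed in the summary of
$s_i$.\qed
\end{proof}

We can now prove the decidability result.

\begin{theorem}\label{t:dec}
Given a threading $J$ and two $J$-threaded MTTs, it is decidable whether they are
equivalent. For monadic input alphabets the problem is \ACK-complete.
\end{theorem}

\begin{proof}
We build a polynomial automaton whose configuration on an input $s$ is the summary
of $s$. The types form the control state, and the matrix entries are kept in the
registers. Its transitions are obtained by applying Lemma~\ref{l:step} to the
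right-hand sides of all rules. Applied to the two axioms with $v=y$, the same lemma
gives, for each control state, polynomials for the entries of
\[
h(\sem{M}(s))-h(\sem{M'}(s)).
\]
The output polynomial is the sum of the squares of these four entries. By
Lemma~\ref{l:inj}, the output on $s$ is $0$ iff $\sem{M}(s)=\sem{M'}(s)$.

The construction is primitive recursive and keeps the input alphabet. Both upper
bounds now follow from Proposition~\ref{p:zero}. Hardness is
Theorem~\ref{t:hard}.\qed
\end{proof}

\section{Limits of Polynomial Encodings}\label{s:limit}

It is natural to look for a better encoding than $h$ which covers all contexts.
Suppose that trees and contexts are represented by tuples of fixed length over a
field, that distinct trees have distinct tuples, and that the tuple of $X[t]$ is a
polynomial function of the tuples of $X$ and $t$. A simulation by polynomials in
the sense of~\cite{BPS18} has these properties, over a field of rational functions.
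Every context then acts on the codes of trees by a polynomial map, and the degrees
of these maps are bounded. We show that this is impossible.

\begin{theorem}\label{t:limit}
Let $\Delta=\{f,a\}$ with $f$ binary and $a$ a leaf, let $K$ be a field, and let
$\alpha:\T_\Delta\to K^d$. Assume that there is a number $D$ such that for every
$X\in\T_\Delta(y)$ some polynomial map of degree at most $D$ sends $\alpha(t)$ to
$\alpha(X[t])$, for all $t\in\T_\Delta$. Then $\alpha$ is not injective.
\end{theorem}

We may assume that $K$ is algebraically closed. Let $V$ be the vector space of
functions $\T_\Delta\to K$ spanned by all $t\mapsto\alpha_i(X[t])$, for $i\le d$ and
$X\in\T_\Delta(y)$. By the degree bound, $V$ has finite dimension. It contains the
coordinates of $\alpha$, and with $\varphi$ it contains $t\mapsto\varphi(X[t])$ for
every $X$.

A \emph{model} is a finite-dimensional vector space $U$ with a bilinear map
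$F:U\times U\to U$ and a map $\psi:\T_\Delta\to U$ such that
\begin{itemize}
\item $\psi(f(s,t))=F(\psi(s),\psi(t))$ for all $s,t$,
\item the image of $\psi$ spans $U$, and
\item the coordinates of $\psi$ belong to $V$.
\end{itemize}
An \emph{ideal} is a subspace $W$ with $F(W,U)\subseteq W$ and $F(U,W)\subseteq W$.
The quotient of a model by an ideal is again a model.

\begin{lemma}\label{l:model}
There is a model in which $\psi(t)$ determines $\alpha(t)$.
\end{lemma}

\begin{proof}
Since $V$ is a finite-dimensional space of functions, there are a basis
$\varphi_1,\ldots,\varphi_N$ of $V$ and trees $t_1,\ldots,t_N$ such that
$\varphi_i(t_j)$ is $1$ for $i=j$ and $0$ otherwise. Every $\varphi\in V$ equals
$\sum_i\varphi(t_i)\varphi_i$. The function $\varphi(f(s,t))$ belongs to $V$ in each
of its two arguments when the other is fixed. Therefore
\[
\varphi(f(s,t))=\sum\nolimits_{i,j}\varphi(f(t_i,t_j))\,\varphi_i(s)\,\varphi_j(t).
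\]
So $\psi=(\varphi_1,\ldots,\varphi_N)$ defines a model on $U=K^N$. The coordinates of
$\alpha$ are linear combinations of the $\varphi_i$.\qed
\end{proof}

The next lemma is the place where copying is used.

\begin{lemma}\label{l:ideal}
If the image of $\psi$ in a model is infinite, then the model has an ideal
$W\neq0$ with $F(W,W)=0$.
\end{lemma}

\begin{proof}
The Zariski closure $Z$ of the image contains an affine curve. Such a curve has a
place at which some coordinate has a pole. Expanding there gives a point $z$ of $Z$
with coordinates in the field $K((\varepsilon))$ of Laurent series, at least one of
which has a pole.

Each $X\in\T_\Delta(y)$ defines a polynomial map $\hat X:U\to U$, by reading $f$ as
$F$ and $a$ as $\psi(a)$. It satisfies $\hat X(\psi(t))=\psi(X[t])$. As functions of
$t$, the coordinates of $\psi(X[t])$ lie in $V$. A polynomial function on $Z$ is
determined by its values on the image of $\psi$. Hence the coordinates of all the
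maps $\hat X$, restricted to $Z$, span a space of finite dimension. Consequently the
pole orders of the vectors $\hat X(z)$ have a maximum $B$. Taking $X=y$ shows
$B\geq1$.

Let $w_X\in U$ be the coefficient of $\varepsilon^{-B}$ in $\hat X(z)$, and let
$W\neq0$ be the span of all $w_X$. For $X''=f(X,X')$ we have
$\hat X''(z)=F(\hat X(z),\hat X'(z))$. The coefficient of $\varepsilon^{-2B}$ in this
vector is $F(w_X,w_{X'})$, and it vanishes because $2B>B$. Thus $F(W,W)=0$. For a
ground tree $t$ we have $F(w_X,\psi(t))=w_{f(X,t)}$ and
$F(\psi(t),w_X)=w_{f(t,X)}$. Since the $\psi(t)$ span $U$, the space $W$ is an
ideal.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{t:limit}]
Start with the model $(U_0,F_0,\psi_0)$ of Lemma~\ref{l:model}. As long as the image
of $\psi_i$ is infinite, take an ideal $W_i$ from Lemma~\ref{l:ideal} and let
$U_{i+1}=U_i/W_i$. The dimension drops, so we reach an index $r$ for which $\psi_r$
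has finite image. Choose a basis of $U_r$. For $i=r-1,\ldots,0$, choose a basis of
$U_i$ which consists of a basis of $W_i$ and lifts of the basis of $U_{i+1}$. The
coordinates of $\psi_i(t)$ are then those of $\psi_{i+1}(t)$ together with some
\emph{new} coordinates.

Let $\Theta\subseteq K$ be a finite set containing all coefficients of the $F_i$,
all coordinates of the $\psi_i(a)$, and all coordinates of values of $\psi_r$. An
element of $K$ has \emph{cost} at most $m$ if it is a sum of at most $2^m$ products,
each of at most $m$ elements of $\Theta$. Costs are subadditive under
multiplication, and a sum of a bounded number of terms increases the largest cost by
at most a constant. Let $m_i(n)$ be the largest cost of a coordinate of $\psi_i(t)$
over all trees $t$ of height at most $n$. Then $m_r(n)\le1$ and
$m_{i+1}(n)\le m_i(n)$.

Each coordinate of $\psi_i(f(s,t))$ is a sum of a bounded number of terms
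$\theta\,u\,u'$, where $\theta\in\Theta$ and $u,u'$ are coordinates of $\psi_i(s)$
and $\psi_i(t)$. Since $F_i(W_i,W_i)=0$, no term has two new coordinates. Thus, for
a constant $C$,
\[
m_i(n+1)\le m_i(n)+m_{i+1}(n)+C .
\]
By downward induction on $i$, each $m_i(n)$ is bounded by a polynomial in $n$.

There are at most $(m+1)^{|\Theta|}$ monomials of degree at most $m$ in the elements
of $\Theta$. Hence at most $(2^m+1)^{(m+1)^{|\Theta|}}$ elements have cost at most
$m$. So $\psi_0$ takes at most $2^{\mathrm{poly}(n)}$ values on the trees of height
at most $n$, and the same holds for $\alpha$. The number $N_n$ of these trees
satisfies $N_0=1$ and $N_{n+1}=N_n^2+1$, so it grows doubly exponentially. Therefore
$\alpha$ is not injective.\qed
\end{proof}

Theorem~\ref{t:limit} concerns encodings that work for all trees and contexts at
once. It does not exclude a decision procedure of a different kind.

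\section{Applications}\label{s:app}

First we consider partial transducers and regular look-ahead. An MTT with look-ahead
comes with a total deterministic bottom-up tree automaton, whose states at
$s_1,\ldots,s_k$ take part in selecting the rule for $\sigma(s_1,\ldots,s_k)$. In a
partial MTT, rules may be missing. A state is then defined on an input iff its rule
exists and all calls in that rule are defined. Threaded MTTs never discard an
argument, so this does not depend on the order of evaluation. Equivalence includes
equality of the domains.

\begin{corollary}
Theorem~\ref{t:dec} also holds for partial deterministic $J$-threaded MTTs with
regular look-ahead.
\end{corollary}

\begin{proof}
The control state of the polynomial automaton additionally stores the states of the
two look-ahead automata and the set of transducer states which are defined on the
input. These data can be updated bottom-up and determine the rules to apply.
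Undefined states get dummy entries in the summary. The output is $1$ if exactly one
axiom is defined, $0$ if none is, and as before otherwise.\qed
\end{proof}

This covers deterministic top-down tree-to-string transducers. We regard output
letters as unary symbols, and turn a right-hand side $w_1\cdots w_m$ of letters and
calls into the fully threaded term $w_1(\cdots w_m(y)\cdots)$.

Next we consider witnesses of inequivalence. Total MTTs can be evaluated in
elementary time. A primitive recursive bound on the size of witnesses would thus
give a primitive recursive algorithm, contradicting Theorem~\ref{t:hard}.

\begin{corollary}
No primitive recursive function of the sizes of two inequivalent total MTTs bounds
the size of a smallest input on which they differ. This holds already for one
parameter.
\end{corollary}

Finally, the conclusion of~\cite{SPM19} proposes to study MTTs with origin
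information~\cite{Boj14,FMRT18}. In the direct adaptation of this notion, the
\emph{origin} of an output node is the input node at which the rule that wrote its
symbol was applied. Two MTTs are \emph{origin equivalent} if they produce the same
outputs with the same origins. On monadic inputs this does not make the problem
easier.

\begin{corollary}
For total MTTs on monadic inputs, equivalence reduces in polynomial time to origin
equivalence. Origin equivalence is \ACK-hard, already for two parameters.
\end{corollary}

\begin{proof}
For each output symbol $g$ of rank $m$, add a state $\bar g$ with $m$ parameters. It
moves down the input with unchanged parameters and writes $g(y_1,\ldots,y_m)$ at the
leaf. In the axiom and in the old rules for unary input symbols, replace each
subterm $g(T_1,\ldots,T_m)$ by $\bar g(x_1,T_1,\ldots,T_m)$. The translation is
unchanged, and now every output node has the leaf as its origin. So two such
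transducers are origin equivalent iff they are equivalent. The output symbols in
Theorem~\ref{t:hard} have rank at most two.\qed
\end{proof}

\section{Related Work}

Courcelle and Franchi-Zannettacci proved decidability for separated basic
MTTs~\cite{CF82}. The polynomial time algorithm of~\cite{SPM19} combines the earliest
normal form of~\cite{EMS09} with Herbrand equalities. That class allows many
parameters but no nested calls, and it is incomparable with ours. A survey of the
other decidable cases and their complexity is given in~\cite{Man15}.

The use of matrices and Hilbert's basis theorem for word equations goes back to the
proof of the Ehrenfeucht conjecture~\cite{AL85}. Seidl, Maneth and Kemper used it
for tree-to-string transducers~\cite{SMK18}; see~\cite{Boj19} for an overview.
Boiret, Pi\'orkowski and Schmude encode unordered forests, and contexts with a
bounded number of holes, by polynomials~\cite{BPS18}. They also reduce MTT
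equivalence to a problem on polynomials with substitution, prove the latter
undecidable, and leave the treatment of general contexts open.
Section~\ref{s:enc} handles a class of contexts with unboundedly many holes.
Theorem~\ref{t:limit} shows that, for ordered trees, general contexts admit no
simulation by polynomials.

Closest to Section~\ref{s:enc} is the work of Schulze Frielinghaus, Petter and Seidl
on two-variable Herbrand equalities~\cite{SPS17}. They exploit that terms in one
variable form a free monoid, compute in the corresponding free group, and
distinguish small from large ground terms. We have taken these ideas from there. Our
transducers also combine two computed contexts under a common symbol, which creates
new generators of this monoid as the computation proceeds. Equation~\eqref{e:h}
names these generators by a polynomial function of the operands.

Benedikt, Duff, Sharad and Worrell proved that zeroness of polynomial automata on
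words is \ACK-complete~\cite{BDSW17}. Their lower bound simulates reset counter
systems and multiplies a register by a number which vanishes when a counter becomes
negative. Section~\ref{s:hard} follows this scheme. MTTs have neither subtraction
nor multiplication of outputs, and Lemma~\ref{l:or} replaces both.

\section{Conclusion}

We have shown that equivalence of macro tree transducers has no primitive recursive
algorithm, and that it is decidable for one threaded parameter. On monadic inputs,
the upper and lower bounds for this class match.

The general problem stays open, even for one parameter. A small example outside the
reach of Theorem~\ref{t:dec} is the list of $a,g(a),\ldots,g^n(a)$. It can be built
from the front, with the parameter holding the current element, or from the back,
with the parameter holding the rest of the list. Each of the two transducers is
threaded, but there is no common threading. Theorem~\ref{t:limit} shows that a
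general solution cannot come from one finite-dimensional polynomial encoding of all
contexts. The complexity for tree-to-string transducers also remains open, since our
lower bound needs a parameter that is copied.

\end{document}
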